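\documentclass{llncs}
\usepackage{amsmath,amssymb}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}
\mainmatter
\title{Finding Counterfeit Coins without Their Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the search, with a two-pan balance, for all the light coins among $n$ coins.
A strategy that is not told the number $d$ of light coins is $c$--competitive if it uses
at most $c$ times as many weighings as the best strategy that is told $d$, up to an
additive constant. A series of works from the 1990s brought $c$ down to
$\log_2 3 + 1/2$. We determine which ratios are achievable: a $c$--competitive
strategy exists if and only if $c>1$, and it can then be run in polynomial time.
The impossibility of $c=1$ follows from a new bound for known $d$.
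When $d$ is at most a small fixed power of $n$, the information bound $\log_3\binom nd$
is attained up to $\frac34\log_3 d+O(1)$ weighings, and up to an absolute constant
if spare genuine coins are available. Pyber's classical bound has an error term $15d$.
\end{abstract}

\section{Introduction}

In the counterfeit coin problem, a player faces $n$ coins of identical appearance.
The genuine ones have a common weight and the counterfeit ones have a common smaller weight.
The player repeatedly puts the same number of coins on the two pans of a balance and sees
which pan, if any, goes down. The aim is to sort the coins with few weighings in the worst case.
Since a weighing has three outcomes, at least $\log_3\binom nd$ weighings are needed when
$d$ coins are light. This is the \emph{information bound}.
\smallskip

\noindent
\textbf{Many counterfeit coins.}
The case $d=1$ is solved by ternary search. Larger values of $d$ have been studied at least
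since Bellman and Gluss~\cite{BG61}; see~\cite{GN95} for a survey. Pyber~\cite{Pyb86} showed that
the information bound is attained up to $15d$ weighings, and Aigner and Li~\cite{AL97} sharpened
his estimate. The optimal number of weighings is not known in general, even to first order
when $d$ is proportional to $n$.
\smallskip

\noindent
\textbf{The number of light coins is rarely given.}
The strategies above are built from $d$ or from an upper bound on it.
Li~\cite{Li09} dispenses with this input and, using spare genuine coins, sorts any $n$ coins
in $\lceil 7n/11\rceil$ weighings ($n\neq3$), but this guarantee does not improve when $d$ is small.
Hu and Hwang asked for one strategy that is, for every $d$, within a factor $c$ of the best
strategy designed for that $d$. The successive values of $c$ were
\begin{itemize}
\item $3\log_2 3$, by Hu and Hwang~\cite{HH95};
\item $2\log_2 3$, by Hu, Chen and Hwang~\cite{HCH94};
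\item $\frac32\log_2 3$, by Wan, Yang and Kelley~\cite{WYK97};
\item $\log_2 3+\frac12\approx 2.085$, by Wan and Du~\cite{WD97}.
\end{itemize}
We know of no later improvement, and of no result excluding $c=1$.
\smallskip

\noindent
\textbf{Links with counting and with the all-equal problem.}
It is known that $d$ can be computed with $O(\log^2 n)$ weighings (see~\cite{Pur11}).
This is negligible when both types of coins are numerous, but not when $d=1$, where the
whole budget is about $\log_3 n$. In that case the player must locate a light coin at
ternary speed although other light coins might disturb the weighings, and must then prove that
there is no other. Doing the latter by repeatedly doubling a set of genuine coins
already costs $\log_2 n$ weighings. We rely instead on the ill-conditioned matrices with
which Alon and Vu~\cite{AV97}, following Kozlov and Vu~\cite{KV97}, test whether
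all coins have the same weight.
\smallskip

\noindent
\textbf{Our contributions.}
For every $\eps>0$ we give a $(1+\eps)$--competitive strategy that runs in polynomial time
(Theorem~\ref{th:main}). A short first phase either sorts the coins or determines $d$, and a second
phase is tuned to $d$. The analysis does not require the value of the optimum.

We also show that no strategy is $1$--competitive (Theorem~\ref{th:LB}). This requires
strategies for known $d$ that are almost perfect, which Theorem~\ref{th:known} provides
for $d$ up to a fixed power of $n$. Their principle is to keep one light coin only partly
located, and to add parts of the set that contains it to the pans so as to adjust the
sizes of the three outcomes.
\smallskip

\noindent
\textbf{Outline of the paper.}
Section~\ref{sec:set} introduces the model, states the bounds for known $d$, deduces the
lower bound, and presents our basic search routine. Section~\ref{sec:main} constructs the
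competitive strategy. The appendix proves Theorem~\ref{th:known}.

\section{Setting and notation}
\label{sec:set}

We always assume $0<d<n$, since otherwise the balance cannot tell the type of the coins.
Strategies are deterministic and adaptive, and $\log$ stands for $\log_3$. We write
$\ell(A)$ for the number of light coins in a set $A$, and
\[
d^\star=\min\{d,n-d\}\,,\qquad
I(n,d)=\log\binom nd\geq d^\star\log\frac n{d^\star}\,.
\]
A weighing of two disjoint sets $A,B$ of equal size reveals the sign of $\ell(A)-\ell(B)$.
If enough coins are known to be genuine, we can pad the pans with them and thus
\emph{compare} disjoint sets of any sizes. To \emph{test} $A$ is to compare it with the empty set.

Let $M(n,d)\geq I(n,d)$ be the optimal worst-case number of weighings when $d$ is given and
no extra coins are available. Let $M^+(n,d)$ be the same quantity with an unlimited supply of spare genuine coins.
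For a strategy $\mathcal A$ that is given neither $d$ nor extra coins, let $M_{\mathcal A}(n,d)$ be
its largest number of weighings on instances with $d$ light coins. It is \emph{$c$--competitive}
if, for some constant $b$,
\[
M_{\mathcal A}(n,d)\leq c\,M(n,d)+b\qquad\mbox{for all } 0<d<n\,.
\]

\subsection{What can be achieved when $d$ is known, and what cannot when it is not}

\begin{theorem}
\label{th:known}
There is an absolute constant $C>1$ such that, whenever $n\geq d^{\,C}$,
\[
M^+(n,d)\leq I(n,d)+C
\qquad\mbox{and}\qquad
M(n,d)\leq I(n,d)+\tfrac34\log d+C\,.
\]
\end{theorem}

The proof is in the appendix. We made no attempt to optimize $C$, which is very large.

\begin{theorem}
\label{th:LB}
There are absolute constants $\gamma>0$ and $C'$ such that, for all strategies $\mathcal A$ and all $n\geq2$,
\[
\max_{0<d<n}\bigl(M_{\mathcal A}(n,d)-M(n,d)\bigr)\geq\gamma\log n-C'\,.
\]
In particular, no strategy is $1$--competitive.
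\end{theorem}

\begin{proof}
Denote the maximum by $b$ and let $D=\lfloor n^{1/C}\rfloor$. Distinct configurations reach distinct
leaves of the ternary decision tree of $\mathcal A$. By Kraft's inequality and Theorem~\ref{th:known},
\[
1\geq\sum_{d=1}^{D}\binom nd 3^{-M_{\mathcal A}(n,d)}
\geq 3^{-b-C}\sum_{d=1}^{D}d^{-3/4}\geq 3^{-b-C}D^{1/4}\,.
\]
Taking logarithms gives the claim. \qed
\end{proof}

\subsection{How to search a set when genuine coins are at hand}

The following routine works at ternary speed without any bound on the number of light coins.
It is analyzed with a weight function, as is customary in search with lies.

\begin{lemma}
\label{lm:search}
Suppose that $|A|$ coins outside a nonempty set $A$ are known to be genuine. Without knowing $\ell(A)$,
one can sort $A$ in polynomial time with at most $1+\ell(A)\bigl(\log|A|+24\bigr)$ weighings.
\end{lemma}

\begin{proof}
Let $a=|A|$. We prove by induction on $a$ that, if $\ell(A)\geq1$ is known, one can find some
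number $j\geq1$ of light coins with at most
\begin{equation}
\label{eq:some}
j\log a+12(2j-1)
\end{equation}
weighings. The lemma follows by alternating this procedure with a test of the coins not yet found light.

We maintain disjoint sets $B,E,E'\subseteq A$ such that $\ell(B\cup E)\geq1$ and $\ell(E)=\ell(E')$,
starting from $(A,\emptyset,\emptyset)$. Their weight is $V=|B|+|E|\,|E'|/a$. While $|B|\geq8$, let
$s=\min\{\lfloor V/3\rfloor,\lfloor|B|/2\rfloor\}$, split $B$ into $B_1,B_2,B_3$ with $|B_2|=|B_3|=s$,
and compare $B_1\cup E$ with $B_2$. The new triple is
\[
\begin{array}{ll}
(B_1,E,E') & \quad\mbox{if } \ell(B_1\cup E)>\ell(B_2)\,,\\
(B_2,\emptyset,\emptyset) & \quad\mbox{if } \ell(B_1\cup E)<\ell(B_2)\,,\\
(B_3,B_2,B_1\cup E) & \quad\mbox{if } \ell(B_1\cup E)=\ell(B_2)\,.
\end{array}
\]
Both invariants are preserved. Since $\lfloor|B|/3\rfloor\leq s\leq|B|/2$, the size of $B$ is at least halved.

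In the second case the new weight is at most $V/3$, and in the third it is at most
$(V/3)\bigl(1+|B_1\cup E|/a\bigr)$. In the first case it equals $V-2s$. This is at most
$(V/3)(1+6/|B|)$ if $s=\lfloor V/3\rfloor$; otherwise $|B_1|\leq1$ and the step is the last one.
The sets $B_1\cup E$ of the third case are pairwise disjoint, as they never return to $B$ or $E$.
Moreover, the terms $6/|B|$ sum to at most $3/2$. Hence the weight $V_t$ after $t$ steps satisfies
$3^tV_t\leq3\exp(5/2)\,a\leq3^4a$.

Let $t$ be the total number of steps. As $V\geq8$ before each step, $t\leq\log a+4$. We now test $E$.
If $\ell(E)=0$, then $B$ contains a light coin, which seven more tests find, and~\eqref{eq:some} holds with $j=1$.
Otherwise both $E$ and $E'$ contain light coins and we apply the induction hypothesis to each of them.
Since $t+\log|E|+\log|E'|\leq2\log a+4$, the $j\geq2$ coins found cost at most
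$j\log a+5+12(2j-2)$ weighings in all. \qed
\end{proof}

We recover Pyber's bound~\cite{Pyb86}, with a worse constant, in the form needed below.

\begin{corollary}
\label{cor:pyber}
Given $d$, the coins can be sorted in polynomial time, without extra coins, with at most
$I(n,d)+29\,d^\star$ weighings.
\end{corollary}

\begin{proof}
By symmetry, assume $d=d^\star$. Let $K$ be the power of $2$ in $(d,2d]$ and form $K$ cells of
$\lfloor n/K\rfloor$ coins. Repeatedly weigh half of the remaining cells against the other half and keep the
heavier half (either one in case of a tie). The last cell has at most $d/K<1$ light coins, so it is genuine.
Split the other coins into at most $2K$ sets no larger than this cell and apply Lemma~\ref{lm:search} to each.
The total is at most $\log_2K+2K+d\bigl(\log(n/d)+24\bigr)$. \qed
\end{proof}

\section{Achieving a ratio of $1+\eps$ when $d$ is unknown}
\label{sec:main}

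\subsection{Preliminary results on splitting and certifying}

The counting procedure in the next lemma is known (see~\cite{Pur11}). We prove it because
we also need its splitting step.

\begin{lemma}
\label{lm:split}
With $O(\log N)$ weighings, one can set aside at most three coins from a set of $N\geq2$ coins and split
the others into two halves with equal sizes and equal numbers of light coins.
Consequently, $d$ can be computed with $O(\log^2n)$ weighings.
\end{lemma}

\begin{proof}
Set aside one coin if $N$ is odd, and arrange the others in $m$ pairs, each with one coin on each pan.
Let $f(i)$ be the difference between the numbers of light coins on the two pans after the first $i$ pairs
are swapped. Then $f(m)=-f(0)$ and $|f(i+1)-f(i)|\leq2$. Bisection finds $i$ such that $f(i)=0$, and we are done,
or such that $f(i)=-f(i+1)=\pm1$. In the latter case, setting aside pair $i+1$ makes the pans balance.

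To count, repeat this on one of the halves until at most one coin is left, and set that coin aside too.
Give weight $2^i$ to the coins set aside after $i$ halvings. These $O(\log n)$ coins have total weight $n$,
and the light ones among them have total weight $d$. They are thus not all of the same type, so comparing them with
one of them sorts them and yields $d$. \qed
\end{proof}

Alon and Vu~\cite{AV97} proved that the largest absolute value of an entry of the inverse of an invertible
$k\times k$ matrix with entries in $\{0,1\}$ is $k^{(1/2+o(1))k}$. They also obtained a fast all-equal test.
We use the following variant of it, which relies on a single fixed matrix.

\begin{lemma}
\label{lm:amp}
For every $\eps>0$ there are positive integers $k,p,q$ with $p/q\geq2\cdot3^{k/\eps}$ and the following property.
For disjoint sets $G,H$ of sizes $gq$ and $gp$, where $g$ is a positive integer, there are $k$ weighings within $G\cup H$
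that all balance if all these coins have the same weight, and that all balance only if $\ell(G)/|G|=\ell(H)/|H|$.

Consequently, whether $N$ coins all have the same weight can be decided in polynomial time with
$\eps\log N+O_\eps(1)$ weighings.
\end{lemma}

\begin{proof}
For $k$ large, take an invertible $0/1$ matrix $W$ whose inverse has an entry of absolute value at least
$2\cdot3^{k/\eps}$, say in column $j$. Let $q=|\det W|$, let $u$ be $q$ times that column, and let $p=\sum_l|u_l|$.
Then $u$ is integral, $Wu=q\,e_j$, and $p/q\geq2\cdot3^{k/\eps}$.
Split $H$ into groups $H_l$ of size $g|u_l|$. In weighing $i$, each group with $W_{il}=1$ goes on the left if $u_l>0$
and on the right if $u_l<0$; for $i=j$, we add $G$ on the right. The pans hold equally many coins.
Let $\rho=\ell(G)/|G|$ and $y_l=\mathrm{sign}(u_l)\bigl(\ell(H_l)-\rho|H_l|\bigr)$. If all weighings balance,
then $Wy=0$, so $y=0$ and $\ell(H)=\rho|H|$.

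For the second claim, compare $q$ coins one by one. Whenever $P\geq q$ coins are known to be alike, apply the first claim
with $g=\lfloor P/q\rfloor$. Either we find that the coins are not all alike, or $P$ is multiplied by at least $3^{k/\eps}$.
When fewer than $gp$ coins remain, $O_\eps(1)$ doubling steps finish the test. \qed
\end{proof}

\subsection{Two strategies for restricted ranges of $d$}

Let $D=\lceil\log^4n\rceil$.

\begin{lemma}
\label{lm:sparse}
For every $\eps>0$ and $n$ large enough, there is a strategy \textsc{Sparse} that is not given $d$, takes polynomial time per weighing,
never returns a wrong answer, and returns an answer within $(1+\eps)I(n,d)$ weighings whenever $d^\star\leq D$.
\end{lemma}

\begin{proof}
We describe the strategy assuming $d^\star\leq D$, and call the coins of the minority type \emph{rare}.
If the outcomes contradict this assumption, the strategy stops without an answer.

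Let $K$ be the power of $2$ in $[4D,8D)$ and form $K$ cells of $\lfloor n/K\rfloor$ coins.
Select one cell by repeatedly keeping the heavier half, as in Corollary~\ref{cor:pyber}, and one by repeatedly keeping
the lighter half. At least one of these two cells has no rare coin.

From a given cell we grow a collection $P$ of cells as follows. While $P$ has fewer than $K/2$ cells, weigh it
against as many cells that are neither in $P$ nor discarded. If the pans balance, add these cells to $P$.
If not, bisect them, weighing against cells of $P$, down to a single unbalanced cell, and discard that cell.
Give up when more than $D$ cells are discarded. There are always enough cells, since $D\leq K/4$.

If the initial cell has no rare coin, then every discarded cell has one, and the growth succeeds within
$O(d^\star\log K)$ weighings. Conversely, if it succeeds from a cell with $r$ rare coins, then $P$ has $rK/2\leq D$ rare coins,
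so $r=0$. Running the two growths alternately, we thus obtain at least $n/3$ coins of the majority type
with $O(d^\star\log K)$ weighings.

Split the other coins into two sets no larger than $P$. Weighing these against coins of $P$ reveals whether rare coins are light or heavy.
Lemma~\ref{lm:search}, with the two types exchanged if necessary, then lists the rare coins.

Finally, we check that the list is nonempty, that the unlisted coins all have the same weight
(Lemma~\ref{lm:amp} with $\eps/2$), and that each listed coin differs from an unlisted one. We answer only if these checks pass,
and the answer is then correct whatever $d$ is. The total cost is at most
$d^\star\bigl(\log n+O(\log\log n)\bigr)+(\eps/2)\log n$, whereas
$I(n,d)\geq d^\star\bigl(\log n-O(\log\log n)\bigr)$. \qed
\end{proof}

When $d$ is known, an optimal decision tree could be used, but we do not know how to compute one quickly.
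A finite table of trees turns out to suffice.

\begin{lemma}
\label{lm:dense}
For every $\eps>0$ and $n$ large enough, there is a polynomial-time strategy \textsc{Tuned} that is given $d$ and uses
at most $(1+\eps)M(n,d)$ weighings.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1/2)$ with $29\leq\eps\log(1/\delta)$. Corollary~\ref{cor:pyber} handles $d^\star\leq\delta n$,
so let $\rho=d/n\in[\delta,1-\delta]$. Fix a small $\eta\leq1/10$ and a large integer $s\geq4/\delta$.

For $\rho_0\in[\delta,1-\delta]$, let $\mu\leq1$ be the lower limit of $M(m,k)/m$ as $m\to\infty$ and $k/m\to\rho_0$.
Choose $m\geq2s/\eta$ and $k$ with $|k/m-\rho_0|\leq\eta\delta/2$ and $M(m,k)\leq(\mu+\eta)m$.
There is an open interval around $\rho_0$, of radius at most $\eta\delta/2$, such that $M(n,d)\geq(\mu-\eta)n$ whenever $\rho$ lies in it
and $n$ is large. Finitely many such intervals cover $[\delta,1-\delta]$. We store an optimal tree for each of the corresponding pairs $(m,k)$,
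and use the pair of an interval containing $\rho$.

Apply the splitting step of Lemma~\ref{lm:split} recursively to both halves, for $r$ levels, where $\sigma=n2^{-r}\in[s,2s)$.
By induction on the level, each of the $2^r$ final blocks has between $\rho\sigma-3$ and $\rho\sigma$ light coins, and between
$(1-\rho)\sigma-3$ and $(1-\rho)\sigma$ genuine ones. In particular it contains both types. Sort $m$ blocks coin by coin,
which provides $m$ known coins of each type, and then sort the coins that were set aside. All this costs
$O(n\log s/s)+O(sm)$ weighings, which is at most $\eta n$ for $s$ and then $n$ large.

Gather the other blocks into groups of at most $\lfloor(1-\eta)m/\sigma\rfloor$ blocks, using at most $1+n/((1-2\eta)m)$ groups.
A group has at most $(1-\eta)\rho m\leq k$ light coins and at most $(1-\eta)(1-\rho)m\leq m-k$ genuine ones.
To use the stored tree we need its exact number of light coins. This number is known: the splitting step tells us that two sibling
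halves have equally many light coins, and the coins set aside have been sorted, so the count of every block follows from $d$.
We complete the group with known coins to an instance with parameters $(m,k)$ and apply the tree.
For $n$ large, the total is at most
\[
\frac{\mu+\eta}{1-2\eta}\,n+\eta n+m\leq M(n,d)+10\,\eta n\,.
\]
Since $M(n,d)\geq I(n,d)\geq\delta n\log2$, it remains to take $\eta$ small enough. \qed
\end{proof}

\subsection{The strategy and its competitive ratio}

Figure~\ref{fig:strat} combines these ingredients. The first phase is long enough for the cost of counting to be
negligible whenever we count, and short enough to be negligible itself whenever it is abandoned.

\begin{figure}[t]
\rule{\linewidth}{.5pt}
{\small
\emph{Parameters}: the number $n$ of coins and an accuracy $\eps>0$.
\medskip

\emph{First phase}:
\begin{enumerate}
\item Run \textsc{Sparse} with accuracy $\eps/2$ for at most $\lceil\log^3n\rceil$ weighings. If it answers, stop.
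\item Compute $d$ by Lemma~\ref{lm:split}.
\end{enumerate}

\emph{Second phase}:
\begin{enumerate}
\item If $d^\star\leq\lceil\log^4n\rceil$, resume \textsc{Sparse}.
\item Otherwise, run \textsc{Tuned} with accuracy $\eps/2$ on all the coins.
\end{enumerate}
}
\rule{\linewidth}{.5pt}
\caption{\label{fig:strat} The competitive strategy for large $n$. For small $n$, all coins are compared with the first one.}
\end{figure}

\begin{theorem}
\label{th:main}
For every $\eps>0$, the strategy $\mathcal A$ of Figure~\ref{fig:strat} runs in polynomial time and satisfies
\[
M_{\mathcal A}(n,d)\leq(1+\eps)\,M(n,d)+b_\eps\qquad\mbox{for all } 0<d<n\,,
\]
where $b_\eps$ depends only on $\eps$. Together with Theorem~\ref{th:LB}, this shows that a $c$--competitive strategy exists if and only if $c>1$.
\end{theorem}

\begin{remark}
Counting first and then using an optimal tree costs $M(n,d)+O(\log^2n)$ weighings. The best possible additive loss,
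in the worst case over $d$, therefore lies between the orders $\log n$ and $\log^2n$. We leave its exact order open.
\end{remark}

\begin{proof}
Small values of $n$ are absorbed in $b_\eps$, so let $n$ be large. If $d^\star\leq D$, then \textsc{Sparse} answers within
$(1+\eps/2)I(n,d)$ weighings. We count only if it needs more than $\log^3n$ of them, and the $O(\log^2n)$ additional weighings are then at most
$(\eps/2)I(n,d)$. If $d^\star>D$, then $M(n,d)\geq D\log2$, so the $O(\log^3n)$ weighings of the first phase are at most
$(\eps/2)M(n,d)$. Lemma~\ref{lm:dense} bounds the second phase. \qed
\end{proof}

\appendix
\section{Proof of Theorem~\ref{th:known}}

By Corollary~\ref{cor:pyber} we may assume $d\geq40$. Spare genuine coins are available until Section~\ref{sec:nospare}.
We set $\theta=3^{-200}$.

\subsection{Singles, pools and excess}

The strategy maintains a set of \emph{candidate} configurations that contains the true one. Probabilities refer to the
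uniform distribution on this set. If $N$ candidates remain after $t$ weighings, the \emph{excess} is $\Phi=t+\log N$.
A step that uses $t'$ weighings and whose result has probability $\pi$ thus changes $\Phi$ by $t'+\log\pi$.
Our aim is to keep the total increase of $\Phi$ bounded.

A \emph{single} is a set known to contain exactly one light coin. Ternary search resolves it and increases $\Phi$ by at most $1$,
and by $0$ if its size is a power of $3$.

A \emph{pool} is an ordered set $U$ with a known number $h$ of light coins. It may come with a prefix $R_1$ known to satisfy
$\ell(R_1)\geq1$ and, in that case, possibly with a prefix $R_2\supseteq R_1$ known to satisfy $\ell(R_2)\geq2$.
Its candidates are all the $h$--subsets of $U$ obeying these constraints. We require $|R_i|\leq\theta|U|/h$.
The pool is \emph{free} if it has no constraint. Its \emph{scale} $a$ is $|U|/h$ if it is free, and $|R_1|$ otherwise.

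Let $Q$ be a prefix of length at most $\theta a$. Information on $\ell(Q)$ leads to a new pool as follows.
\begin{itemize}
\item If $\ell(Q)=0$, delete $Q$ from $U$, $R_1$ and $R_2$.
\item If $\ell(Q)=1$, cut off $Q$ as a single and decrease $h$ by one. The only remaining constraint is $R_1:=R_2\setminus Q$ if $R_2$ was present,
and there is none otherwise.
\item If $\ell(Q)\geq1$, set $R_1:=Q$.
\item If $\ell(Q)\geq2$, set $R_1:=Q$ and $R_2:=Q$.
\end{itemize}
The size requirement is preserved, because deleting a prefix does not increase $|R_i|/|U|$.

\begin{lemma}
\label{lm:pool}
Consider a pool with $h\geq1$ and $|U|\geq4h$.

\emph{(i)} Suppose $a\geq1/\theta$, and let $Q$ be the prefix whose length is the power of $3$ in $(\theta a/3,\theta a]$. Then
$\pi_0=\P(\ell(Q)=0)\geq0.9$ and $\pi_1=\P(\ell(Q)=1)\geq\theta/6$.

\emph{(ii)} By sorting a prefix, the pool can be made free while increasing $\Phi$ by at most $102$.
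\end{lemma}

\begin{proof}
If the pool is free, then $x=\E\,\ell(Q)\in(\theta/3,\theta]$ and $\E\bigl[\ell(Q)(\ell(Q)-1)\bigr]\leq x^2$.
Hence $\pi_0\geq1-x$ and $\pi_1\geq x-x^2\geq\theta/6$.

Otherwise, let $w_m$ be the probability that the light coins of $R_1$ form a given $m$--subset; by symmetry it depends only on $m$.
For $m\geq3$, exchange a specified light coin of this subset with one of the at least $|U|/2$ genuine coins outside $R_1$.
The constraints still hold, and each resulting candidate arises in at most $h$ ways. Therefore
\begin{equation}
\label{eq:switch}
w_m\leq\frac{2h}{|U|}\,w_{m-1}\leq\frac{2\theta}{a}\,w_{m-1}\qquad\mbox{for } m\geq3\,.
\end{equation}
It follows that $\P(\ell(R_1)=m)\leq2\theta\,\P(\ell(R_1)=m-1)$ for $m\geq3$, so that $\E\,\ell(R_1)\leq3$ and $\P(\ell(R_1)\leq2)\geq1/2$.
The first bound gives $\pi_0\geq1-3\theta$. Given $\ell(R_1)=1$ or $\ell(R_1)=2$, the event $\ell(Q)=1$ has probability at least $|Q|/a$.
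This proves (i).

For (ii), sort $R_1$ by Lemma~\ref{lm:search}. If it has $m$ light coins, $\Phi$ changes by at most $1+m(\log a+24)+\log w_m$.
We have $w_1\leq1/a$ and, by~\eqref{eq:switch}, $w_m\leq(4/a^2)(2\theta/a)^{m-2}$ for $m\geq2$. The change is thus at most $51$.
If $m=1$ and $R_2$ was present, we repeat once with $R_2\setminus R_1$. \qed
\end{proof}

\begin{lemma}[Restart]
\label{lm:restart}
From a free pool one can either find all its light coins, or cut off a single and leave a free pool, while increasing $\Phi$ by at most $500$.
This assumes that $|U|/h\geq4/\theta$ whenever $h\geq1$ during the procedure. The single either has size $\lfloor\theta|U|/h\rfloor$,
for the current $U$ and $h$, or is a suffix of the pool.
\end{lemma}

\begin{proof}
Let $v=\lfloor\theta|U|/h\rfloor$ and $L=\lceil4/\theta\rceil$, so that $3|U|/h\leq Lv\leq5|U|/h$. Consider the first $L$ blocks of length $v$,
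truncated at the end of $U$, and test their union. If it has no light coin, delete it and start again. This has probability at most $\exp(-3)$, so $\Phi$ does not increase.

Otherwise, find by bisection the first block $A$ with a light coin and delete the earlier ones. If some light coin has already been identified,
compare $A$ with it. If $\ell(A)=1$, we have our single, at a cost of at most $\log_2L+3\leq323$ weighings.
In all other cases, sort $A$ by Lemma~\ref{lm:search}, delete it and start again. Any $m$ given coins are all light with probability at most $(h/|U|)^m$,
so if $\ell(A)=m$, then $\Phi$ changes by at most
\[
\log_2L+4+m(24+\log\theta)\leq324-176\,m\,.
\]
This is negative for $m\geq2$. The case $m=1$ occurs at most once, since a light coin is known afterwards. \qed
\end{proof}

\subsection{Cutting off singles at almost no cost}

A restart loses a constant, which we cannot afford for each light coin. The next lemma uses an existing single $T$, the \emph{tuner},
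to obtain new singles almost for free. If the outcomes delay this for too long, we gain enough to pay for a restart.

\begin{lemma}[Round]
\label{lm:round}
There is an absolute constant $\kappa$ with the following property. Let $d\geq2$, let $U$ be a free pool with $1\leq h\leq d$,
and let $T$ be a single disjoint from $U$, with $|U|,|T|\geq d^\kappa$. There is a procedure that replaces $T$ by a single $T'\subseteq T$,
and the pool by a new pool and some singles whose sizes are powers of $3$. It ends in one of two ways.
\begin{itemize}
\item \emph{Success}: at least one single was cut off, the new pool is free, and $\Phi$ increased by at most $2/d$.
Moreover $|T'|\geq d^{-\kappa}|T|$, and the new singles have size at least $d^{-\kappa}|U|$.
\item \emph{Timeout}: $\Phi$ decreased by at least $700$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a state \emph{pure} if its candidates form the product of a tuner, a pool and some singles. We will also meet \emph{mixed} states.
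These are unions of two or three pure states, called classes, whose tuners are disjoint.
We declare success as soon as the state is pure, the pool is free and a single has been cut off.
We first treat parts of the tuner as if they could have any real size, and deal with rounding at the end.
\smallskip

\noindent\emph{Two kinds of weighings.}
In a pure state we \emph{probe}. Take $Q$ as in Lemma~\ref{lm:pool}, split the tuner into parts $T_-,T_0,T_+$ of relative sizes
$\alpha,\beta,1-\alpha-\beta$, and compare $Q\cup T_+$ with $T_-$. For each outcome and each location of the light coin of the tuner,
the information on $\ell(Q)$ is as follows, a dash marking an impossible case:
\[
\begin{array}{c|ccc}
 & T_- & T_0 & T_+\\ \hline
\ell(Q\cup T_+)<\ell(T_-)\ & \ \ell(Q)=0\ & - & -\\
\ell(Q\cup T_+)=\ell(T_-)\ & \ \ell(Q)=1\ & \ \ell(Q)=0\ & -\\
\ell(Q\cup T_+)>\ell(T_-)\ & \ \ell(Q)\geq2\ & \ \ell(Q)\geq1\ & \ \mbox{none}
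\end{array}
\]
The new state is therefore pure or mixed. The first two outcomes have probabilities $\alpha\pi_0$ and $\alpha\pi_1+\beta\pi_0$.
Since $\pi_0\geq0.9$, we can give them any values in $[0.3,0.4]$, with $\alpha\in[0.3,0.45]$ and $\beta\in[0,0.45]$.
The \emph{good} outcome of a probe is the second one. After it, the class where $\ell(Q)=1$ has probability at least $\theta/10$.

In a mixed state we \emph{separate}. We split the coins of the tuners into three parts and learn, in one weighing, which part contains the light one.
The three probabilities can be prescribed at will. Given a target class, we fill one part with coins of that class first, and call the corresponding outcome good.
If its probability is at most $0.41$, then the good outcome either isolates the target class or at least doubles its probability.
\smallskip

\noindent\emph{Attempts.}
An attempt is the following sequence of weighings, abandoned at the first outcome that is not good.
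If the state is mixed, separate until the initially most likely class is isolated. Then probe, and separate until the class where $\ell(Q)=1$ is isolated.
If the pool is not yet free, probe and separate in the same way once more. By the update rules, a completed attempt ends in success.
It has at most $J$ weighings, where $J$ is an absolute constant.

Each attempt has a parameter $\lambda\leq1/G$, where $G=10\cdot4^J$. In its $i$--th weighing, we give the good outcome probability $(1+2\cdot4^i\lambda)/3$
and each other outcome probability $(1-4^i\lambda)/3$. These numbers lie in $[0.3,0.4]$. Let $\Psi=\Phi\ln3$.
If the attempt is abandoned at weighing $i$, then $\Psi$ changes by at most
\[
2\lambda\sum_{l=1}^{i-1}4^l-4^i\lambda\leq-\lambda\,.
\]
In any case it increases by at most $2\lambda\sum_{l\leq J}4^l\leq G\lambda$.

Set $s_1=1/d$, use $\lambda_r=\min\{1,s_r\}/G$ in attempt $r$, and let $s_{r+1}=s_r+\lambda_r$. Before attempt $r$, the total change of $\Psi$ is at most $1/d-s_r$.
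If success occurs during that attempt, the total change is at most $1/d-s_r+G\lambda_r\leq1/d$.
We declare a timeout when $s_r\geq800$, and then use one more weighing, on the tuners only, to identify the true class.
The whole round has at most $\tau=O(\log d)$ weighings, with an absolute implied constant.
\smallskip

\noindent\emph{Sizes and rounding.}
Let $N_0$ be the initial number of candidates. Apart from the last weighing of a timeout, every outcome has probability at least $1/4$, so at least $4^{-\tau}N_0$ candidates remain.
Each coin of $T$ is light in at most $N_0/|T|$ of them. Hence $|T'|\geq4^{-\tau}|T|$ upon success. For the same reason, actual sets of coins realize
all prescribed probabilities up to $O(4^\tau/|T|)$. For $\kappa$ large, these errors preserve the bounds $1/4$, $0.41$ and $\theta/10$ used above,
and add at most $1/d$ to $\Psi$ in total. This gives the two stated bounds on $\Phi$.

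Finally, a probe that does not lead to success multiplies the scale by at least $\theta/3$ and $|U|$ by at least $1-\theta$.
The initial scale is at least $|U|/d$. For $\kappa$ large, Lemma~\ref{lm:pool} thus applies throughout, and the singles have the stated size. \qed
\end{proof}

\subsection{The bound with spare coins}
\label{sec:spare}

Append $\lceil n/d\rceil$ fictitious genuine coins to the $n$ real ones; on the balance they are replaced by spare coins.
We start from the free pool formed by all these coins, with $h=d$. As $n\geq2d$, the initial excess is
\[
\log\binom{n+\lceil n/d\rceil}{d}\leq I(n,d)+d\log\Bigl(1+\frac4d\Bigr)\leq I(n,d)+4\,.
\]
As long as the pool contains a light coin, it contains all the fictitious coins, and so has size at least $n/d$.

We perform a restart, whose single becomes the tuner $T$. Then, while the pool contains light coins, we repeat the following.
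\begin{enumerate}
\item Play a round on the pool with tuner $T$. Upon success, keep one of the new singles, $S$, and resolve the others.
\item Play a round with tuner $S$ on what remains of $T$, regarded as a free pool with one light coin. Upon success, this light coin lies in a single whose size is
a power of $3$; resolve it. What remains of $S$ is the new tuner.
\item If either round times out, resolve all singles, including the old tuner. Then make the main pool free by Lemma~\ref{lm:pool}(ii) and restart.
\end{enumerate}
When the pool has no light coin left, we resolve the last tuner.

Every tuner has size at least $nd^{-\kappa-1}$ when it is created, provided $\kappa$ is large enough. This includes a suffix produced by a restart, which contains the fictitious coins.
A tuner serves in at most two rounds before it is treated as a pool. All size conditions thus hold if $n\geq d^{4\kappa+1}$.

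An iteration with two successes increases $\Phi$ by at most $4/d$ and removes a light coin from the pool, so there are at most $d$ such iterations.
In an iteration with a timeout, at most two of the singles resolved have a size that is not a power of $3$, so $\Phi$ changes by at most
$2/d-700+2+102+500<0$. The first restart and the last tuner add at most $501$. At the end one candidate remains and $\Phi$ is the number of weighings.
Hence $M^+(n,d)\leq I(n,d)+509$.

\subsection{The bound without spare coins}
\label{sec:nospare}

We first gather $11n/d$ genuine coins, and then run a variant of the above strategy for which this supply suffices.
\smallskip

\noindent\emph{Gathering genuine coins.}
Take $k,p,q$ from Lemma~\ref{lm:amp} with $\eps=1/12$, and let $r$ be the least integer with $3^{12kr}>d$. Then $kr\leq z$, where $z=k+\frac1{12}\log d$.
Consider a block made of disjoint sets $G_0,\ldots,G_r$ with $|G_i|=gq^{r-i}p^i$. For $C$ large, we can choose $g$ so that its size lies in $[x/2,x]$,
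where $x=3^{-z-25}n/d$. Apply Lemma~\ref{lm:amp} to each pair $(G_i,G_{i+1})$, with at most $z$ weighings in all.
If one of them does not balance, the block has a light coin. If all balance, then $\ell(G_0)=(q/p)^r\ell(G_r)<1$, and so the whole block is genuine.

Examine disjoint blocks in this way until one is genuine, and use it to sort the previous ones by Lemma~\ref{lm:search}.
A block with $m\geq1$ light coins costs at most $z+1+m(\log x+24)\leq m\log(n/d)$ weighings.

Let $P$ be the genuine block. While $|P|<11n/d$, sort by Lemma~\ref{lm:search} a new block of size $\min\bigl\{|P|,\lfloor3^{-25}n/d\rfloor\bigr\}$, and add it to $P$ if it is genuine.
A block with $m\geq1$ light coins again costs at most $m\log(n/d)$. A genuine block costs one weighing, and there are at most $2z+O(1)$ of those.
Since at most $d$ blocks contain light coins and $d\geq40$, we do not run out of coins.
If $j$ light coins were found, the cost so far is at most
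\begin{equation}
\label{eq:gather}
j\log(n/d)+\tfrac14\log d+O(1)\,.
\end{equation}
If $j=d$ we are done, so assume $j<d$.
\smallskip

\noindent\emph{Finding the other light coins.}
Append fictitious coins to the unsorted real ones to reach a total of $2n$. Declare the last $d$ fictitious coins light and the others genuine.
Run the strategy of Section~\ref{sec:spare} on this free pool, with $h=2d-j$ and with $2d$ in place of $d$ in Lemma~\ref{lm:round}.
Stop at the first pure state in which the main pool has only $d$ light coins, and resolve the remaining singles. All real coins are then sorted.

Before we stop, the main pool begins with a real coin and $|U|/h\leq2n/d$. Every prefix that is weighed or deleted therefore has length at most $10n/d\leq n-d$,
and all singles come from such prefixes. This has three consequences.
First, the coins of $P$ suffice to pad all weighings. Second, no fictitious light coin is ever put on the balance or lies in a constrained prefix,
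so the final pool is free. Third, the pool always has at least $n-10n/d$ coins. The size conditions thus hold for $C$ large, and the final number of candidates is at least
\[
\binom nd\Bigl(1-\frac{20}d\Bigr)^{d}\geq\exp(-40)\binom nd\,.
\]
The excess increases by $O(1)$ as before, so this stage uses at most
\begin{equation}
\label{eq:second}
\log\binom{2n}{2d-j}-\log\binom nd+O(1)
\end{equation}
weighings. Finally, since $d^2\leq n$, Stirling's formula gives
\[
\binom{2n}{2d-j}\leq\Bigl(\frac d{n-d}\Bigr)^{j}\binom{2n}{2d}
=O\biggl(\Bigl(\frac dn\Bigr)^{j}\sqrt d\,\binom nd^{2}\biggr)\,.
\]
Adding~\eqref{eq:gather} and~\eqref{eq:second} yields $M(n,d)\leq I(n,d)+\frac34\log d+O(1)$. \qed

\end{document}
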